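\documentclass[twoside]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{thm}{Theorem}

\title{Near-Optimal Coresets for $p$-Generalized Probit Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the coreset size of $p$-generalized probit regression, for every fixed $p\ge1$, up to a factor that is polylogarithmic in $\mu/\eps$ and does not depend on the dimension. Every $\mu$-complex data set in $\R^d$ has an $\eps$-coreset of $O(\mu d^{\max\{1,p/2\}}\eps^{-2}\log^3(\mu/\eps))$ rows. Conversely, if $\mu\ge2$ and $d\ge C\log(\mu/\eps)$, then $\mu d^{\max\{1,p/2\}}\eps^{-2}/\log^{O(1)}(\mu/\eps)$ rows are necessary, even when they need not be input points, and an arbitrary data structure needs $d$ times as many bits. A coreset that is optimal up to factors polylogarithmic in $\mu d/\eps$ can be computed in one pass and in nearly input sparsity time. The same bounds, with $p=1$, hold for logistic regression.
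\end{abstract}

\section{INTRODUCTION}

The $p$-generalized probit model of \citet{MOP22} describes a binary response by $\E[Y]=\Phi_p(Z\beta)$, where
\[
\Phi_p(r)=\int_{-\infty}^r\varphi_p(t)\,dt,\qquad \varphi_p(t)=\frac{p^{1-1/p}}{2\Gamma(1/p)}\exp(-|t|^p/p).
\]
The choice $p=2$ is classical probit regression. Smaller values of $p$ make the fit more robust to outliers, and larger values make it more sensitive to them.

To fit the model on $n\gg d$ observations, one can first replace the data by a \emph{coreset}: a small weighted set whose negative log-likelihood is within a factor $1\pm\eps$ of the original one for every $\beta\in\R^d$. Small coresets exist only for data that are not too close to being separable, which is quantified by a parameter $\mu$. The main theorem of \citet{MOP22} constructs, in two passes, a coreset of size $\tilde O(\mu d^{c}/\eps^2)$. Here $c=2$ for $p=2$, $c=p+3$ for $p<2$, and $c=2p+3$ for $p>2$. In this paper we show that the correct size is
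\[
\frac{\mu\, d^{\,b}}{\eps^2},\qquad b:=\max\{1,p/2\},
\]
up to powers of $\log(\mu/\eps)$. In particular, standard probit regression has coresets whose size is linear in $d$.

\subsection{Related Work}

The parameter $\mu$ was introduced for logistic regression by \citet{MSSW18}. For the $p$-probit loss, \citet{WY23} improved the size to $\tilde O(\mu d^{1+b}/\eps^2)$ in one pass, which is the best previous bound that we know of. \citet{MO24b} treat turnstile streams. For logistic regression, \citet{MMR21} obtained $\tilde O(\mu^2d/\eps^2)$ rows and \citet{MO24a} obtained $O(\mu d\eps^{-2}\log^3(\mu d/\eps))$ rows. The latter work also covers the loss $\max\{r,0\}^p$ for $p\le2$. We follow it in charging the variance to the positive part of $X\beta$ alone, which keeps the dependence on $\mu$ linear.

The known lower bounds do not involve all three parameters at once. \citet{WY23} proved a bound of $\tilde\Omega(\mu)$. For the logistic loss, \citet{DDK24} proved that $\tilde\Omega(d/\eps^2)$ bits are needed for constant $\mu$, and $\tilde\Omega(\mu d)$ bits for constant $\eps$. For sketching $\|X\beta\|_p^p$ when $p$ is not an even integer, \citet{Li26} recently proved a bound of $\tilde\Omega(d^2/\eps^2)$ bits, building on \citet{LWW21}. Our hard instances use the hypercube queries of \citet{LWW21} and, like those of \citet{Li26}, attach many hidden bits to each vertex of the cube.

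For the symmetric loss $|r|^p$, the logarithms of $d$ in the classical bounds \citep{BLM89} were removed by \citet{BSS12} for $p=2$, by \citet{RR26} for $p=1$, by \citet{DK26} for $p\le2$, and by \citet{PT26} for $p>2$. The last two papers are the closest to our upper bound. The rounding argument in Lemma~\ref{lem:atoms} appears in a similar form in \citet{DK26}. From \citet{PT26} we take the idea of clipping an approximation layer by layer, and for $p>2$ we use their interlaced projection lemma (Lemma~\ref{lem:PT}). The theorems in these papers concern norms and do not cover a one-sided, inhomogeneous loss.

\subsection{Our Contribution}

\begin{itemize}
\item We prove that $O(\mu d^b\eps^{-2}\log^3(\mu/\eps))$ rows suffice for every fixed $p\ge1$. This saves a factor $d$ and all logarithms of $d$ over the previous bound.
\item We prove a lower bound that matches in $\mu$, $d$ and $\eps$ jointly, up to powers of $\log(\mu/\eps)$. It holds for every $p\ge1$, including even integers, and it extends to arbitrary data structures.
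\item We give a one-pass algorithm with running time $\tilde O(\nnz(X)+n+d^3)$ that outputs a coreset of size $O(\mu d^b\eps^{-2}\log^2(\mu d/\eps))$ with constant probability.
\item All three results hold for a class of losses that includes the logistic loss, where they improve on both the known upper bounds and the known lower bounds.
\end{itemize}

\section{TECHNICAL OVERVIEW}

This section states the lemmas and derives the theorems from them. The lemmas are proved in the appendix.

\subsection{Preliminaries}

Fix $p\ge1$ and put $q=\min\{p,2\}$, so that $b=p/q$. Positive constants $C,c$ depend only on $p$ and the loss, and may change between occurrences. The notation $\tilde O$ hides polylogarithmic factors. We write $r_+=\max\{r,0\}$, and apply this operation and powers to vectors coordinatewise.

After the labels are folded into the rows $x_i$ of $X\in\R^{n\times d}$, the weighted negative log-likelihood is
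\[
f_w(X\beta)=\sum_{i=1}^n w_i\,g(x_i\beta),\qquad g(r)=-\ln\Phi_p(-r).
\]
We drop the subscript for unit weights. We also write $f^+(X\beta)=\|(X\beta)_+\|_p^p$.

\subsection{Coresets for $p$-Probit Regression}

We use the definitions of \citet{MOP22}. Note that the rows of a coreset may be arbitrary vectors.

\begin{mydef}
An $\eps$-coreset of size $k$ for $X$ is a pair $(X',w)\in\R^{k\times d}\times\R_{>0}^k$ with $|f_w(X'\beta)-f(X\beta)|\le\eps f(X\beta)$ for all $\beta\in\R^d$.
\end{mydef}

\begin{mydef}
For $\mu\ge1$, the matrix $X$ is $\mu$-complex if $f^+(X\beta)\le\mu f^+(-X\beta)$ for all $\beta\in\R^d$.
\end{mydef}

Our main results are the following upper and lower bounds.

\begin{thm}\label{thm:upper}
Let $\eps\in(0,1/2]$. Every $\mu$-complex $X\in\R^{n\times d}$ has an $\eps$-coreset that consists of
\[
O\!\left(\frac{\mu d^b}{\eps^2}\log^3\frac{\mu}{\eps}\right)
\]
of its rows.
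\end{thm}

\begin{thm}\label{thm:lower}
There are $C,\eps_0>0$ such that the following holds for all $\mu\ge2$, $\eps\in(0,\eps_0]$ and $d\ge C\log(\mu/\eps)$. Put $k_0=\mu d^b\eps^{-2}/\log^C(\mu/\eps)$.
\begin{enumerate}
\item[(a)] Some $\mu$-complex matrix with $d$ columns has no $\eps$-coreset of size less than $k_0$.
\item[(b)] Suppose that a randomized data structure, on each $\mu$-complex $X$ with $d$ columns, approximates $f(X\beta)$ within a factor $1\pm\eps$ for all $\beta$ simultaneously with probability at least $2/3$. Then it uses at least $k_0d$ bits in the worst case.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:upper} is an existence statement. If we admit logarithms of $d$, the construction becomes efficient.

\begin{thm}\label{thm:algo}
Let $\eps,\xi\in(0,1/2]$ and let $X$ be $\mu$-complex. With probability at least $1-\xi$, an $\eps$-coreset of size $k=O(\mu d^b\eps^{-2}\log^2(\mu d/(\eps\xi)))$ can be computed in time $\tilde O(\nnz(X)+n+d^3)$, in one pass that stores $\tilde O(k+d^3)$ rows.
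\end{thm}

\begin{cor}\label{cor:other}
Theorems~\ref{thm:upper}--\ref{thm:algo} hold with $p=1$ for the logistic loss $\ln(1+e^r)$ and the hinge loss $(1+r)_+$, and with $p=2$ for the squared hinge loss.
\end{cor}

\paragraph{High Level Description of the Algorithm}
Both upper bounds repeat the following round until at most $k$ rows are left.
\begin{enumerate}
\item Find a set $I$ of at least half of the rows, none of which is important on its own.
\item Choose $s\in[-1,1]^I$ such that $\sum_{i\in I}s_iw_ig(x_i\beta)$ is small for every $\beta$, and a constant fraction of the $s_i$ equal $-1$.
\item Replace $w_i$ by $(1+s_i)w_i$ for $i\in I$, and delete the rows of weight zero.
\end{enumerate}
For Theorem~\ref{thm:algo}, the $s_i$ are random signs. For Theorem~\ref{thm:upper}, they come from a compression argument.

\paragraph{Properties of the Loss Function}
Multiplying $g$ by a constant does not affect any of the statements. We only use the following properties.

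\begin{mydef}
A loss is admissible if it is a positive multiple of $\rho^p$, where $\rho\colon\R\to[0,\infty)$ is Lipschitz and satisfies $|\rho(r)-r_+|\le C$ and $\rho(r)\ge c(1+r)_+$ for all $r$.
\end{mydef}

\begin{lem}\label{lem:probit}
The $p$-probit loss is admissible.
\end{lem}

The losses in Corollary~\ref{cor:other} are clearly admissible. From now on $g=\rho^p$ is any admissible loss. Then
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{-p}f_w(tX\beta)=\sum_i w_i(x_i\beta)_+^p .
\end{equation}
We measure errors against
\[
D_w(\beta)=f_w(X\beta)+\frac1\mu\sum_i w_i\left(1+|x_i\beta|^p\right).
\]
This quantity is additive over disjoint sets of rows, and the rounds will need no assumption on the data.

\begin{lem}\label{lem:D}
(i) If $X$ is $\mu$-complex and has unit weights, then $D(\beta)\le Cf(X\beta)$ for all $\beta$.
(ii) If $|f_{w'}(X\beta)-f_w(X\beta)|\le\delta D_w(\beta)$ for all $\beta$, then $|D_{w'}(\beta)-D_w(\beta)|\le C\delta D_w(\beta)$ for all $\beta$.
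\end{lem}

\paragraph{Flattening the Leverage Scores}
Consider one round, with $n$ rows of positive weight. Put
\[
W=n/d^b,\qquad \Lambda=W/\mu,\qquad \lambda=\log W,
\]
and assume that $\Lambda$ exceeds a large constant. The next lemma is a regularized form of the Lewis weight iteration of \citet{CP15}.

\begin{lem}\label{lem:flat}
There are a set $I\subseteq[n]$ with $|I|\ge n/2$ and a matrix $A$ with $m\le Cn$ rows such that:
\begin{enumerate}
\item[(i)] for $i\in I$, we have $w_i\le4\|w\|_1/n$, and row $i$ of $A$ is $w_i^{1/p}x_i$;
\item[(ii)] $\|A\beta\|_p^p\le\sum_iw_i|x_i\beta|^p$ for all $\beta$;
\item[(iii)] the orthogonal projection $\Pi$ onto the column space $E$ of $A$ has $\Pi_{jj}\le1/M$ for all $j$, where $M=cn/d$.
\end{enumerate}
With probability $1-\xi$, the set $I$ can be found in time $\tilde O(\nnz(X)+n+d^3)$.
\end{lem}

For $\beta\in\R^d$, let $t=(n/D_w(\beta))^{1/p}$ and define
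\[
u=tA\beta\in E,\qquad y=\left(t\,w_i^{1/p}\rho(x_i\beta)\right)_{i\in I}.
\]
Let $\mathcal K$ be the set of all these pairs $(u,y)$. If $|\ip{s}{y^p}|\le\delta n$ on $\mathcal K$, then the round changes $f_w$ by at most $\delta D_w$.

\begin{lem}\label{lem:class}
There are powers of two $h_0\asymp\mu^{1/p}$ and $H\asymp\mu^{1/p}d^{1/q}$, with $H\ge2h_0$, such that all $(u,y)\in\mathcal K$ satisfy
\[
\|y\|_p^p\le n,\quad \|u\|_p^p\le\mu n,\quad \|u\|_\infty^q\le\|u\|_q^q/M\le H^q,\quad |y_i-(u_i)_+|\le h_0\ \ (i\in I).
\]
Moreover, there is $\mathcal Y\subseteq\mathcal K$ with $\log|\mathcal Y|\le Cd\lambda$ such that every $(u,y)\in\mathcal K$ has some $(u',y')\in\mathcal Y$ with $\|y^p-(y')^p\|_1\le Cn/W$.
\end{lem}

We will often use that $H^p\asymp\mu d^b=n/\Lambda$, $h_0^q\asymp H^q/d$, and $y_i\le2H$.

\paragraph{Approximation at All Resolutions}
Below, the \emph{level} $h$ ranges over the integer powers of two. Let $G=M\Pi$. Put $(\lambda_1,\lambda_2)=(\lambda,1)$ if $p<2$, and $(\lambda_1,\lambda_2)=(1,\lambda)$ otherwise.

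\begin{lem}\label{lem:atoms}
For each $(u,y)\in\mathcal K$ there are vectors $c_h\in\Z^m$, zero for $h\ge H$, such that $u^h=\sum_{h'\ge h}h'Gc_{h'}$ satisfies
\[
\|u-u^h\|_\infty\le h\ \text{ for all }h,\qquad \sum_hh^q\|c_h\|_1\le C\lambda_1H^q.
\]
\end{lem}

Any such sequence of approximations splits the loss into pieces. The pieces vanish on coordinates with small $y_i$, and their variance is controlled by $y^p$ rather than by $|u|^p$.

\begin{lem}\label{lem:tele}
Let $(u,y)\in\mathcal K$ and $i\in I$. Let numbers $v_i^h$ satisfy $|v_i^h-u_i|\le3h$ for $h_0\le h\le H$. Put $y_i^h=(v_i^h-5h)_+$ and, for $h_0\le h<H$,
\begin{gather*}
Y_0(i)=y_i^p-(y_i^{h_0})^p,\qquad Y_h(i)=\min\{y_i^h,Wh\}^p-\min\{y_i^{2h},Wh\}^p,\\
\pi_0=h_0^qH^{p-q},\qquad \pi_h=h^q\min\{H,Wh\}^{p-q}.
\end{gather*}
Then
\[
\Big|y_i^p-Y_0(i)-\sum_hY_h(i)\Big|\le\frac{Cy_i^p}{W},\qquad
\frac{Y_0(i)^2}{\pi_0}\le Cy_i^p,\qquad
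\sum_h\frac{Y_h(i)^2}{\pi_h}\le C\lambda_2\,y_i^p .
\]
\end{lem}

A union bound over the pieces handles random signs.

\begin{pro}\label{pro:random}
With probability at least $1-\xi$, a uniformly random $s\in\{-1,1\}^I$ satisfies $|\ip{s}{y^p}|\le Cn\log(n/\xi)/\sqrt\Lambda$ for all $(u,y)\in\mathcal K$.
\end{pro}

\paragraph{Signs from Short Descriptions}
To remove $\log n$, we do not bound the pieces one at a time. We show instead that every \emph{mixture} of loss vectors can be described by $O(n)$ bits. This suffices by the following lemma, whose proof uses a random linear objective as in \citet{ES18}.

\begin{lem}\label{lem:color}
Let $\mathcal C\subset\R^I$ be convex and compact with $0\in\mathcal C$, and let $\mathcal N\subset\R^I$ have at most $e^{C_0|I|}$ elements. Suppose that every $F\in\mathcal C$ is within $\delta$ of some member of $\mathcal N$ on all but $|I|/8$ coordinates. Then some $s\in[-1,1]^I$ has at least $|I|/2$ coordinates in $\{-1,1\}$ and satisfies $|\ip sF|\le C_1\delta|I|$ for all $F\in\mathcal C$. Here $C_1$ depends only on $C_0$.
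\end{lem}

\begin{pro}\label{pro:code}
If $\Lambda\ge C\lambda^3$, then the convex hull of $\{0\}\cup\{y^p:(u,y)\in\mathcal Y\}$ satisfies the hypothesis of Lemma~\ref{lem:color} with $C_0=O(1)$ and $\delta=C\sqrt{\lambda^3/\Lambda}$.
\end{pro}

The description samples vectors from the mixture and approximates each one by a short sum of fixed vectors, called atoms. Listing the atoms of each sample separately would cost $\log n$ bits per atom. We list them all as one multiset, and attach to each atom only a short hash of the sample that it belongs to. On average this costs $O(\lambda)$ bits per atom, and it still allows the large entries of all samples to be recovered on most coordinates.

\paragraph{Hard Instances}
By \eqref{eq:limit}, an approximation of $f$ is also an approximation of $f^+$. The lower bound therefore follows from a packing for $f^+$.

\begin{pro}\label{pro:pack}
Let $\mu\ge2$, $\eps\le\eps_0$ and $d\ge C\log(\mu/\eps)$. There are a finite family $\mathcal X$ of matrices with $d$ columns and a seminorm $\|\cdot\|_*$ on $\R^d$ such that:
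\begin{enumerate}
\item[(i)] $\log|\mathcal X|\ge\mu d^{b+1}\eps^{-2}/\log^C(\mu/\eps)$;
\item[(ii)] $\|\beta\|_*^p\le f^+(X\beta)\le\mu\|\beta\|_*^p$ for all $X\in\mathcal X$ and all $\beta$, so that each $X\in\mathcal X$ is $\mu$-complex;
\item[(iii)] for distinct $X,X'\in\mathcal X$, some $\beta$ has $|f^+(X\beta)-f^+(X'\beta)|>\eps\max\{f^+(X\beta),f^+(X'\beta)\}$.
\end{enumerate}
\end{pro}

The rows form clusters. A bias coordinate lets a query switch off all clusters but one, and the resulting negative mass is what costs the factor $\mu$. Within a cluster, varying the bias reveals a Hadamard transform of the hidden data, which gives the factor $\eps^{-2}$.

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k=C\mu d^b\eps^{-2}\log^3(\mu/\eps)$ with $C$ large, and consider a round with $n>k$ rows. Then $\Lambda\ge C\lambda^3$. Proposition~\ref{pro:code} and Lemmas~\ref{lem:color} and~\ref{lem:class} give $s\in[-1,1]^I$ with $|\ip s{y^p}|\le\delta_nn$ on $\mathcal K$, where
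\[
\delta_n=C\sqrt{\mu d^b\log^3(n/d^b)/n}.
\]
After replacing $s$ by $-s$ if necessary, at least $|I|/4\ge n/8$ coordinates equal $-1$. So the round leaves at most $7n/8$ rows and changes $f_w$ by at most $\delta_nD_w$.

The row counts decrease geometrically, so the $\delta_n$ of all rounds sum to at most $C\delta_k\le c\eps$. By Lemma~\ref{lem:D}(ii), $D_w\le2D$ throughout. Hence the final weights satisfy
\begin{equation}\label{eq:additive}
|f_w(X\beta)-f(X\beta)|\le2c\eps D(\beta)\qquad\text{for all }\beta.
\end{equation}
For $c$ small enough, Lemma~\ref{lem:D}(i) bounds this by $\eps f(X\beta)$.
\end{proof}

Inequality \eqref{eq:additive} holds for every matrix and every $\mu\ge1$. Taking $\mu=1$ and applying \eqref{eq:limit} to $\pm\beta$ gives an $\ell_p$ subspace embedding with $O(d^b\eps^{-2}\log^3(1/\eps))$ reweighted rows. For $p>2$ this sharpens the bound $O_\sigma(d^{p/2}\eps^{-2-\sigma})$, $\sigma>0$, of \citet{PT26}.

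\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Use random signs, negated if fewer than half of them are $-1$. In a round with $n$ rows, apply Lemma~\ref{lem:flat} and Proposition~\ref{pro:random} with failure probability $\xi/(4n^2)$ each. The round leaves at most $3n/4$ rows and has error $\delta_n=C\log(n/\xi)\sqrt{\mu d^b/n}$. As above, stopping at the stated size $k$ gives \eqref{eq:additive}, for any initial weights. There are $O(\log n)$ rounds, which gives the running time.

For one pass, we use merge-and-reduce. Let $k'=\tilde O(k)$ be the output size for accuracy $c\eps/\log n$ and failure probability $\xi/(8n)$. Cut the stream into blocks of $k'+d^3$ rows and reduce them along a binary tree. Since $D_w$ is additive, each level of the tree adds an error of at most $(c\eps/\log n)D_w$, and Lemma~\ref{lem:D}(ii) again keeps $D_w\le2D$. A last reduction with accuracy $c\eps$ brings the size down to $k$. There are $O(1+n/d^3)$ reductions, and each row takes part in $O(\log n)$ of them.
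\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{pro:pack} with $C\eps$ in place of $\eps$.

(b) For some choice of its random bits, the data structure is correct on two thirds of $\mathcal X$. If two of these matrices had the same memory state, their losses would differ by at most $2\eps$ times the larger one, for every $\beta$. By \eqref{eq:limit} the same would hold for $f^+$, contradicting (iii). Now (i) gives the claim.

(a) Suppose that each $X\in\mathcal X$ has an $\eps$-coreset $(X',w)$ of size at most $k$. Let $V_X\in\R^{k\times d}$ have the rows $w_i^{1/p}x_i'$, padded with zeros. By \eqref{eq:limit}, $f^+(V_X\beta)=(1\pm\eps)f^+(X\beta)$. By (ii), $\|V_X\beta\|_p^p\le4\mu\|\beta\|_*^p$. So all $V_X$ lie in a ball of radius $(4\mu)^{1/p}$ for the operator norm from $\|\cdot\|_*$ to $\ell_p$, in a space of dimension at most $kd$.

If $V_{X_1}$ and $V_{X_2}$ are at distance at most $\eps$, then for all $\beta$
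\[
|f^+(V_{X_1}\beta)^{1/p}-f^+(V_{X_2}\beta)^{1/p}|\le\eps\|\beta\|_*\le\eps f^+(X_1\beta)^{1/p}.
\]
By (iii) this forces $X_1=X_2$. Comparing volumes gives $|\mathcal X|\le(1+2(4\mu)^{1/p}/\eps)^{kd}$, and (i) completes the proof.
\end{proof}

These proofs use only admissibility, so they also prove Corollary~\ref{cor:other}.

\section{CONCLUSION}

For $\mu\ge2$ and $d\ge C\log(\mu/\eps)$, the optimal coreset size for $p$-generalized probit regression is $\mu d^{\max\{1,p/2\}}/\eps^2$ up to powers of $\log(\mu/\eps)$. The dependence on the dimension is therefore exact. We have not determined the power of $\log(\mu/\eps)$, and the lower bound does not cover smaller dimensions. We also do not know whether the size in Theorem~\ref{thm:upper} can be reached in polynomial time.

\appendix

\section{PROPERTIES OF THE LOSS}

\begin{proof}[Proof of Lemma~\ref{lem:probit}]
Let $g(r)=-\ln\Phi_p(-r)$ and $\rho=(pg)^{1/p}$. For $r\ge0$ we have
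\begin{equation}\label{eq:tail}
\max\left\{\varphi_p(r+1),\ e^{-1}(1+r)^{1-p}\varphi_p(r)\right\}\le\Phi_p(-r)\le\tfrac12e^{-r^p/p}.
\end{equation}
The lower bounds follow by integrating $\varphi_p$ over $[r,r+1]$ and over $[r,r+(1+r)^{1-p}]$. The upper bound follows from $(r+t)^p\ge r^p+t^p$. Hence $r\le\rho(r)\le r+C$ for $r\ge0$. Since $\rho$ is positive and increasing, we get $|\rho(r)-r_+|\le C$ and $\rho(r)\ge c(1+r)_+$ on all of $\R$.

It remains to bound $\rho'=\rho^{1-p}g'$, where $g'(r)=\varphi_p(r)/\Phi_p(-r)$. For $r\ge0$, \eqref{eq:tail} gives $g'(r)\le e(1+r)^{p-1}$, so $\rho'(r)\le C$. For $r\le0$ we have $g'(r)\le2\varphi_p(r)$ and $g(r)\ge\Phi_p(r)\ge e^{-1}(1+|r|)^{1-p}\varphi_p(r)$. Thus $\rho'(r)\le C\varphi_p(r)^{1/p}(1+|r|)^{(p-1)^2/p}\le C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
(i) We have $\|X\beta\|_p^p\le(1+\mu)f^+(X\beta)\le C\mu f(X\beta)$. Also $1\le C(g(r)+|r|^p)$ for all $r$, and summing over the rows gives $n\le C\mu f(X\beta)$.

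(ii) Taking $\beta=0$ shows that $\|w\|_1$ changes by a factor $1\pm C\delta$. Applying \eqref{eq:limit} to $\beta$ and $-\beta$ and adding shows the same for $\sum_iw_i|x_i\beta|^p$.
\end{proof}

\section{FLATTENING AND MULTISCALE APPROXIMATION}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Write $\bar x_i=w_i^{1/p}x_i$. For $\omega\in[1,\infty)^n$ put
\[
Q=\sum_i\bar x_i^T\bar x_i/\omega_i,\qquad \ell_i=\bar x_iQ^\dagger\bar x_i^T,\qquad \Theta(\omega)_i=\max\{1,\sqrt{n\ell_i/d}\}.
\]
If each $\omega_i$ changes by a factor of at most $e^t$, then so do $Q$, in the semidefinite order, and each $\ell_i$. Hence $\Theta$ halves distances in the metric $\max_i|\log(\omega_i/\omega_i')|$. The all-ones vector is at distance at most $\log n$ from its image.

Iterate $\Theta$ from that vector $O(\log\log n)$ times, using $2$-approximations of the $\ell_i$, and then round up. This gives an integer vector $\omega$ at distance at most $C$ from $\Theta(\omega)$. The numbers $\ell_i/\omega_i$ are leverage scores, so they can be $2$-approximated in time $\tilde O(\nnz(X)+n+d^3)$ \citep{CW17}, and they sum to at most $d$. We now have
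\[
\ell_i\le C\omega_i^2d/n,\qquad \omega_i\le C\left(1+\frac nd\cdot\frac{\ell_i}{\omega_i}\right),\qquad\text{and hence}\quad\|\omega\|_1\le Cn.
\]
Let $I$ consist of the $i$ with $\omega_i\le4\|\omega\|_1/n$ and $w_i\le4\|w\|_1/n$. Then $|I|\ge n/2$. Let $A$ contain $\bar x_i$ for $i\in I$, and $\omega_i$ copies of $\bar x_i/\omega_i$ for $i\notin I$. Property (ii) holds because $p\ge1$. We have $A^TA\succeq Q$ with the same range. So the rows of $A$ have leverage at most $\ell_i$ for $i\in I$, and at most $\ell_i/\omega_i^2$ otherwise. Both are at most $Cd/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
The first two bounds follow from the definition of $D_w$. By H\"older's inequality, $\|u\|_q^q\le C\mu^{q/p}n$, which determines $H$. Next, $\|u\|_\infty^2\le\|u\|_2^2/M\le\|u\|_\infty^{2-q}\|u\|_q^q/M$. Put $\tau_i=tw_i^{1/p}$. Since $t^p\le\mu n/\|w\|_1$, we have $\tau_i^p\le4\mu$ for $i\in I$. As $y_i=\tau_i\rho(u_i/\tau_i)$, this gives $|y_i-(u_i)_+|\le C\tau_i\le h_0$.

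For $0<\tau'\le\tau$ with $\eta=\tau-\tau'\le1$, admissibility gives
\[
|\tau\rho(r/\tau)-\tau'\rho(r/\tau')|\le C\min\{\tau,\ \eta(1+|r|/\tau)\}\le C\sqrt\eta\,(1+|r|).
\]
Partition the $\ell_p$ ball of radius $(\mu n)^{1/p}$ in $E$ into $W^{Cd}$ cells of diameter at most $n^{1/p}/W$. Partition the range of $t$ into $CW^5$ intervals on which each $\tau_i$, $i\in I$, varies by at most $W^{-4}$. Let $\mathcal Y$ contain one member of $\mathcal K$ from each product cell that has one. Within a product cell, $\|y-y'\|_p\le Cn^{1/p}/W$, because $\mu\le W$. H\"older's inequality then gives $\|y^p-(y')^p\|_1\le Cn/W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:atoms}]
We have $\|Ge_j\|_2^2\le M$, and $\ip{Ge_j}r=Mr_j$ for $r\in E$. So if a residual $r\in E$ has $|r_j|>h$, then subtracting $\sgn(r_j)hGe_j$ decreases $\|r\|_2^2$ by at least $Mh^2$. Call this a greedy step at level $h$.

Let $q=2$. Start from $r=u$, and for $h=H/2,H/4,\dots$ take greedy steps until $\|r\|_\infty\le h$. Record the steps in $c_h$. Then $\sum_hh^2\|c_h\|_1\le\|u\|_2^2/M\le H^2$.

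Let $q<2$, so that $M\asymp W$. Put
\[
\alpha_h=\frac{u\,\mathbf 1_{|u|>h}}{Mh},\qquad \psi_h=\frac1{Mh^2}\sum_j\min\{u_j^2,\ h|u_j|,\ Mh^2\}.
\]
Then $u-hG\alpha_h=\Pi(u\mathbf 1_{|u|\le h})$. Round the coordinates of $\alpha_h$ independently and without bias to adjacent integers, and call the result $\bar\alpha$. Coordinate $j$ has variance at most $\min\{|\alpha_h(j)|,1\}$, and its mean absolute error is at most twice that bound. Therefore
\[
\E\left[\frac{\|u-hG\bar\alpha\|_2^2}{Mh^2}+\|\bar\alpha-\alpha_h\|_1\right]\le3\psi_h .
\]
Fix an outcome that meets this bound and apply greedy steps at level $h$. We obtain $\bar c_h\in\Z^m$ with $\|u-hG\bar c_h\|_\infty\le h$ and $\|\bar c_h-\alpha_h\|_1\le3\psi_h$. For $h\ge H$ we have $\bar c_h=0$.

Set $c_h=\bar c_h-2\bar c_{2h}$, so that $u^h=hG\bar c_h$. Since $\|\alpha_h-2\alpha_{2h}\|_1\le\psi_h$, we get $\|c_h\|_1\le4\psi_h+6\psi_{2h}$. Finally, for each $j$, split the sum over $h$ at $|u_j|/M$ and at $|u_j|$. The two outer ranges are geometric series and the middle one has $O(\log M)$ terms. This gives $\sum_hh^q\psi_h\le C\|u\|_q^q\log(M)/M\le C\lambda H^q$.
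\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tele}]
Drop the index $i$. Since $|y-u_+|\le h_0\le h$, we have
\[
y-9h\le y^h\le(u-2h)_+\le(y-h)_+,\qquad\text{and in particular } y^H=0.
\]
Thus $0\le Y_0\le C\min\{y,h_0\}y^{p-1}$, which gives the bound on $Y_0^2$. Likewise $|Y_h|\le Chy^{p-1}$, with or without the cap at $Wh$.

Without the cap, $Y_0+\sum_hY_h$ telescopes to $y^p$. The cap affects only levels $h<y/W$, and these contribute at most $Cy^p/W$ in total. This proves the first bound.

Finally, $Y_h=0$ unless $h<y<(W+18)h$. For $p<2$ we get $\sum_hY_h^2/\pi_h\le C\sum_{h<y}h^{2-p}y^{2p-2}\le Cy^p$. For $p\ge2$ there are $O(\lambda)$ nonzero terms. Each is at most $Cy^p$, because $y\le C\min\{H,Wh\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:random}]
By Lemma~\ref{lem:class} it suffices to treat $\mathcal Y$. Apply Lemma~\ref{lem:tele} with $v^h=u^h$, and put $N_h=\sum_{h'\ge h}\|c_{h'}\|_1$. The vector $Y_h$ is determined by $h$ and a list of $N_h$ triples (level, index, sign), and it is zero if $N_h=0$. There are at most $n^C$ levels and triples. By Hoeffding's inequality and a union bound, with probability $1-\xi$ all members of $\mathcal Y$ satisfy
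\[
|\ip s{Y_h}|\le C\|Y_h\|_2\sqrt{N_h\log(n/\xi)},\qquad |\ip s{Y_0}|\le C\|Y_0\|_2\sqrt{d\log(n/\xi)}.
\]
We have $\|Y_0\|_2^2\le C\pi_0n\le CnH^p/d$ and $\sum_h\|Y_h\|_2^2/\pi_h\le C\lambda_2n$. By Lemma~\ref{lem:atoms}, $\sum_h\pi_hN_h\le C\lambda_1H^p$. Cauchy--Schwarz now yields
\[
|\ip s{y^p}|\le C\sqrt{\lambda nH^p\log(n/\xi)}+Cn/W\le Cn\log(n/\xi)/\sqrt\Lambda.\qedhere
\]
\end{proof}

\section{SIGNS FROM SHORT DESCRIPTIONS}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Let $z$ be uniform in $[-K\delta,K\delta]^I$. Suppose that a member of $\mathcal C-\mathcal C$ agrees with $z$ on $|I|/2$ coordinates. Then a member of $\mathcal N-\mathcal N$ is within $2\delta$ of $z$ on $|I|/4$ coordinates. This has probability at most $e^{2C_0|I|}2^{|I|}(2/K)^{|I|/4}$, which is less than one for $K$ large in terms of $C_0$. Fix a $z$ for which it does not happen.

Let $s$ minimize $\max_{F\in\mathcal C-\mathcal C}\ip sF-\ip sz$ over $[-1,1]^I$. Comparing with $s=0$ gives $|\ip sF|\le\ip sz\le K\delta|I|$ for all $F\in\mathcal C$. By optimality, some subgradient $F\in\mathcal C-\mathcal C$ of the maximum has $F_i=z_i$ whenever $|s_i|<1$. So there are fewer than $|I|/2$ such coordinates.
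\end{proof}

\subsection{Describing Many Vectors at Once}

Fix finite \emph{dictionaries} $\mathcal D_0,\mathcal D_1,\ldots\subset\R^I$ and put $\theta_a=4^{-a}$. A \emph{layered vector} is a finite list of atoms, where each atom is assigned to a layer $a\ge0$ and belongs to $\mathcal D_a$. Let $n_a$ be the number of atoms in layer $a$, and let $\Delta_a$ be their sum. Put
\[
z_a=\sum_{a'\ge a}\Delta_{a'},\qquad \sigma_a=|\{i:|z_a(i)|\ge\theta_a/2\}|.
\]
Let $\sh_a(r)=\sgn(r)(|r|-\theta_a)_+$. Define the clipped sums coordinatewise by $\zeta_a=\sh_a(\Delta_a+\zeta_{a+1})$, starting from zero beyond the deepest nonempty layer. Then
\begin{equation}\label{eq:clip}
\|\zeta_a-z_a\|_\infty\le\tfrac43\theta_a .
\end{equation}
The next lemma combines this clipping with hashing in the style of \citet{CCF04}.

\begin{lem}\label{lem:decode}
Let $K_0\ge100$, $K_{a+1}\ge4K_a$ and $|\mathcal D_a|\le K_an$. Let $\chi\colon\R\to\R$ be $1$-Lipschitz with $\chi(0)=0$. There are a prefix-free code and a deterministic decoder, depending only on these data, with the following property. Suppose that a random finite family of layered vectors, indexed by $l$, satisfies for all $a$
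\[
\E\sum_ln_a^l\le N_a,\qquad \E\sum_l\left(\|\Delta_a^l\|_2^2+\sigma_a^l+\sigma_{a+1}^l\right)\le K_an.
\]
Then there is a random message of expected length at most $1+C\sum_a(N_a\log K_a+n/K_a)$ from which the decoder computes $\sum_l\chi(\zeta_0^l(i))$ up to an error of $2/K_0$, for all $i\in I$ outside a set of expected size at most $Cn/K_0$.
\end{lem}

\begin{proof}
\emph{The message.} Let $B_a$ be the power of two in $[K_a^{40},2K_a^{40})$. Give each $l$ an independent random bit string. Its \emph{bucket} in layer $a$ is the prefix of length $\log_2B_a$, so the buckets of layer $a+1$ refine those of layer $a$. The message is the multiset of all triples (layer, atom, bucket of the owner of the atom).

Use the Shannon code for the distribution in which the multiplicities of all triples are independent and geometric, with ratio $x_a=1/(2K_a^2B_a)$ in layer $a$. That layer has at most $K_anB_a$ possible triples. So it contributes at most $C(\log(1/x_a)\sum_ln_a^l+n/K_a)$ bits, as required.

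\emph{Good coordinates.} Fix a coordinate $i$ and drop it from the notation. Fix a layer $a$, and write $K=K_a$ and $B=B_a$. Call $l$ \emph{active} if $|\Delta_a^l|>K^{-8}$ or $|z_{a+1}^l|\ge\theta_{a+1}/2$. For each bucket $U$ of layer $a$, the decoder can compute
\[
S_U=\sum_l(\mathbf 1_{l\in U}-1/B)\Delta_a^l .
\]
Call $i$ \emph{good} if the following hold in every layer.
\begin{enumerate}
\item[(1)] $\sum_l(\Delta_a^l)^2\le K^2$, and for each $a'\in\{a,a+1\}$ at most $K^2$ indices $l$ have $|z_{a'}^l|\ge\theta_{a'}/2$.
\item[(2)] No bucket contains two active indices.
\item[(3)] For every bucket $U$, $S_U$ is within $K^{-3}$ of the sum of $\Delta_a^l$ over the active $l\in U$.
\end{enumerate}
By Markov's inequality, (1) fails in layer $a$ for at most $n/K$ coordinates in expectation. Condition on a family for which (1) holds. There are at most $2K^{18}$ active indices, so (2) fails with probability at most $4K^{-4}$.

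For (3), the active indices contribute at most $B^{-1}\sqrt{2K^{18}K^2}\le K^{-3}/2$ through the terms $1/B$. The inactive indices contribute a sum of independent centered variables, whose fourth moment is at most $K^{-14}/B+3K^4/B^2$. By Markov's inequality and a union bound over the $B$ buckets, (3) fails with probability at most $CK^{-2}$. Summing over the layers, the expected number of coordinates that are not good is at most $Cn/K_0$.

\emph{Decoding.} From the deepest layer down to layer $0$, the decoder computes
\[
Z_U=\sh_a\Big(S_U+\sum_{U'\subseteq U}Z_{U'}\Big),
\]
where $U'$ ranges over the buckets of layer $a+1$ that refine $U$. It outputs the sum of $\chi(Z_U)$ over the buckets of layer $0$.

Let $i$ be good. Put $\hat\zeta_a^l=Z_U$ if $l$ is the active index in $U$, and $\hat\zeta_a^l=0$ if $l$ is inactive. We show by downward induction on $a$ that:
\begin{itemize}
\item $Z_U=0$ if $U$ contains no active index;
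\item $|\hat\zeta_a^l-\zeta_a^l|\le2K_a^{-3}$ for all $l$;
\item $\hat\zeta_a^l\ne0$ implies $|z_a^l|\ge\theta_a/2$.
\end{itemize}
Beyond the deepest layer everything is zero. For the step, the first and third claims for $a+1$ show that a nonzero $Z_{U'}$ belongs to an index that is active in layer $a$. So if $U$ has no active index, the argument of $\sh_a$ is at most $K_a^{-3}\le\theta_a$ in absolute value, and $Z_U=0$.

If $l$ is the active index of $U$, the argument is within $K_a^{-3}+2K_{a+1}^{-3}\le2K_a^{-3}$ of $\Delta_a^l+\zeta_{a+1}^l$. The second claim follows because $\sh_a$ is $1$-Lipschitz. If $Z_U\ne0$, then \eqref{eq:clip} gives $|z_a^l|\ge\theta_a-2K_a^{-3}-\theta_a/3\ge\theta_a/2$. If $l$ is inactive, then $|\Delta_a^l+\zeta_{a+1}^l|\le K_a^{-8}+\theta_a/8+\theta_a/3\le\theta_a$, so $\zeta_a^l=0$. This completes the induction.

The output is therefore $\sum_l\chi(\hat\zeta_0^l)$. Both $\hat\zeta_0^l$ and $\zeta_0^l$ vanish unless $|z_0^l|\ge1/2$, which holds for at most $K_0^2$ indices. So the error is at most $K_0^2\cdot2K_0^{-3}$.
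\end{proof}

For $p>2$, our dictionaries come from the following result. We have absorbed its dependence on $J$ into a constant $C_J$.

\begin{lem}[{\citealp[Lemma~3.1]{PT26}}]\label{lem:PT}
Let $A$ have $m$ rows of Euclidean norm at most $s\le1$. Let $r\ge2$, $R\ge1$, $0<\eta\le s$ and $0<\omega\le1/2$, and let $J\ge1$ be an integer. Put $P=C_JR/(\omega^2\eta)$. There exist:
\begin{itemize}
\item a set $I'$ of at least $(1-\omega)m$ row indices;
\item a symmetric matrix $S$ on $I'$ with $|S_{ij}|\le s^2$, whose rows have $\ell_{8Jr}$ norm at most $P$;
\item a matrix $A^+$ with rows indexed by $I'$, each of Euclidean norm at most $\sqrt3\,s/J$;
\end{itemize}
with the following property. Whenever $\|\gamma\|_2\le1$ and $\|A\gamma\|_r\le R$, there are $c\in\R^{I'}$ and $\gamma^+$ such that $c$ has at most $s^2/\eta^2$ nonzero entries and
\[
\|c\|_1\le\frac1\eta,\qquad\|\gamma^+\|_2\le1,\qquad\|A^+\gamma^+\|_{16Jr}\le\frac{4P}\eta,\qquad\|(A\gamma)_{I'}-Sc-A^+\gamma^+\|_\infty\le\frac{5\eta}2 .
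\]
\end{lem}

\subsection{Proof of Proposition~\ref{pro:code}}

Write $F=\int y^p\,d\nu$, where $\nu$ is a measure on $\mathcal Y$ of mass at most one. Then $\sum_iF_i\le n$. We construct a message of $O(n)$ bits from which a decoder that does not know $\nu$ approximates $F$. The set $\mathcal N$ is the set of outputs of this decoder.

Below we assign to each $(u,y)\in\mathcal Y$ and each level $h_0\le h\le H$ a layered vector with
\begin{equation}\label{eq:z0}
|z_0(i)-u_i/h|\le1\qquad(i\in I^*).
\end{equation}
Here $I^*\subseteq I$ is a fixed set with $|I\setminus I^*|\le Cn/W$. By \eqref{eq:clip}, Lemma~\ref{lem:tele} applies on $I^*$ with $v^h=h\zeta_0$.

\paragraph{Sampling}
Put $T=\Lambda/\lambda^2\ge1$, so that $TH^p\asymp n/\lambda^2$. Independently for each $h\in\{0\}\cup\{h_0,2h_0,\dots,H/2\}$, draw a Poisson sample from $\mathcal Y$ with intensity $T\pi_h\nu$. Define
\[
\hat F=\sum_h\frac1{T\pi_h}\sum_{l\text{ in sample }h}Y_h^l .
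\]
By Lemma~\ref{lem:tele}, for $i\in I^*$ the entry $\hat F_i$ has bias at most $CF_i/W$ and variance at most $C\lambda F_i/T$. Let $\delta=C\sqrt{\lambda/T}$ with $C$ large. By Markov's and Chebyshev's inequalities, the expected number of $i\in I^*$ with $|\hat F_i-F_i|>\delta/2$ is at most $n/200$.

The sample for $h=0$ is sent in full. Its expected cost is at most $1+CT\pi_0d\lambda\le Cn$ bits. The rest of $\hat F$ is the difference of two sums,
\begin{equation}\label{eq:sums}
\sum_{h\ge h_0}\frac{h^p}{T\pi_h}\sum_{l\text{ in sample }h}\min\{\iota\,(\zeta_0^l-5)_+,\ W\}^p,\qquad\iota\in\{1,2\},
\end{equation}
where sample point $l$ is represented by its layered vector of level $\iota h$. Each term of the inner sum is a $CW^{p-1}$-Lipschitz function of $\zeta_0^l$ that vanishes at zero. Also $h^p/(T\pi_h)\le1$.

We will show that each sum in \eqref{eq:sums} can be sent with expected length $O(n)$, with error at most $C/W$ outside a set of expected size $Cn/W$. This suffices. Indeed, $W$ is large and $C/W\le\delta/4$. So by Markov's inequality, some outcome has total length $O(n)$ and error at most $\delta$ on all but $n/16\le|I|/8$ coordinates.

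Since $\pi_h\le\pi_{2h}$, in both sums the layered vectors of level $h$ arrive with intensity at most $T\pi_h\nu$, where $\pi_H:=H^p$. We use only this bound.

\paragraph{The Case $p\le2$}
Let $I^*=I$, and let $\mathcal D_a$ consist of the vectors $\pm2^aGe_j$, restricted to $I$. At level $h$, take the atoms of layer $a$ from $c_{2^ah}$ in Lemma~\ref{lem:atoms}. Then $z_a=u^{2^ah}/h$ and $\Delta_a=2^aGc_{2^ah}$, and \eqref{eq:z0} holds. We use these formulas for negative $a$ as well.

Here $\pi_h=h^p$. So neither the dictionaries nor the terms of \eqref{eq:sums} depend on $h$, and we apply Lemma~\ref{lem:decode} once, to all levels together. By Lemma~\ref{lem:atoms}, for every integer $a$,
\[
\E\sum_ln_a^l\le T\sum_hh^p\int\|c_{2^ah}\|_1\,d\nu\le C2^{-pa}\,T\lambda H^p\le C2^{-pa}n/\lambda=:N_a .
\]
Before restriction to $I$, the vector $\Delta_a$ lies in $E$ and has $\|\Delta_a\|_\infty\le3\cdot2^a$. Hence $\|\Delta_a\|_2^2=2^aM\ip{c_{2^ah}}{\Delta_a}\le3M4^an_a$. As $M\le CW$, this gives
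\begin{equation}\label{eq:energy}
\E\sum_l\|\Delta_a^l\|_2^2\le CW2^{\max\{a,0\}}n\qquad(a\in\Z).
\end{equation}

Now let $a\ge0$. We have $\|z_{-2a-3}-u/h\|_\infty\le\theta_a/8$. So $|z_a(i)|\ge\theta_a/2$ implies
\[
|u_i|\ge h\theta_a/8\qquad\text{or}\qquad\Big|\sum_{a'=-2a-3}^{a-1}\Delta_{a'}(i)\Big|\ge\theta_a/4 .
\]
The expected number of pairs $(l,i)$ of the first kind is at most $CT\theta_a^{-p}\mu n\le CW16^an$. By \eqref{eq:energy}, the expected number of the second kind is at most $C(a+1)^2W32^an$.

Thus Lemma~\ref{lem:decode} applies with $K_a=W^{4(a+1)}$. The expected length is at most $C\sum_a(N_a(a+1)\lambda+n/K_a)\le Cn$. The error is at most $CW^{p-1}/K_0\le C/W$, outside a set of expected size $Cn/K_0$.

\paragraph{The Case $p>2$}
We treat each level $h$ separately. Put $\kappa=H/h$ and $L=\log(W\kappa)$. Let the columns of $A_0/\sqrt M$ be an orthonormal basis of $E$. The rows of $A_0$ have norm at most one. By Lemma~\ref{lem:class}, $u=HA_0\gamma_0$ with $\|\gamma_0\|_2\le1$ and $\|A_0\gamma_0\|_p\le W=:R_0$.

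Apply Lemma~\ref{lem:PT} repeatedly with $J=2000$. In layer $a$, apply it to $A_a$ with
\[
s_a=1000^{-a},\qquad r_a=p(16J)^a,\qquad\eta_a=\frac{\theta_a}{100\kappa},\qquad\omega_a=\frac{2^{-a}}{W\kappa}.
\]
Set $A_{a+1}=A_a^+$, $\gamma_{a+1}=\gamma_a^+$ and $R_{a+1}=4P_a/\eta_a$. Stop at the first $a^*$ with $s_{a^*}\le\eta_{a^*}$. By induction, $\log P_a$ and $\log R_a$ are at most $C(a+1)^2L$. At most $2m/(W\kappa)$ indices are discarded. Let $I^*$ consist of the indices in $I$ that are discarded at no level. Then $|I\setminus I^*|\le Cn/W$.

In layer $a<a^*$, replace the entries of $S$ of absolute value below $\eta_a^2$ by zero, which gives $S'$. Round the entries of $c$ toward zero to multiples of $\eta_a^3$, which gives $c'$. Each of the two changes moves $Sc$ by at most $\eta_a$ in $\ell_\infty$. The atoms of layer $a$ are the vectors $\kappa c'_jS'e_j$ with $c_j'\ne0$, set to zero outside $I^*$. They come from a fixed dictionary of size at most $3m\eta_a^{-4}$. Layers $a\ge a^*$ are empty.

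Since $\|A_{a^*}\gamma_{a^*}\|_\infty\le s_{a^*}\le\eta_{a^*}$, for all $a\le a^*$ we have on $I^*$
\[
|z_a-\kappa A_a\gamma_a|\le\kappa\Big(\eta_{a^*}+5\sum_{a'\ge a}\eta_{a'}\Big)\le\theta_a/4 .
\]
For $a=0$ this proves \eqref{eq:z0}. It also gives $\sigma_a\le(4\kappa R_a/\theta_a)^{r_a}$. By symmetry, each column of $S'$ has at most $(P_a/\eta_a^2)^{8Jr_a}$ nonzero entries. Moreover $n_a\le\eta_a^{-2}$ and $\|\Delta_a\|_\infty\le\kappa/\eta_a$. Together these facts bound $\|\Delta_a\|_2^2$.

The expected number of layered vectors is at most $T\pi_h\le Cn$. So Lemma~\ref{lem:decode} applies with
\[
\log K_a=C(16J)^a(a+1)^2L,\qquad N_a=T\pi_h(s_a/\eta_a)^2=10^4\,T\pi_h\kappa^2\,250^{-2a},
\]
where we may assume that $K_0\ge(W\kappa)^{p+1}$. Since $16J<250^2$, we get $\sum_aN_a\log K_a\le CT\pi_h\kappa^2L$. There are $O(\log 2d)$ levels, and $\pi_h\kappa^2=H^p\min\{1,W/\kappa\}^{p-2}$. As $\kappa$ runs through powers of two and $p>2$, the total expected length is at most
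\[
Cn+CTH^p\sum_\kappa\min\{1,W/\kappa\}^{p-2}\log(W\kappa)\le Cn+CTH^p\lambda^2\le Cn .
\]
The errors $CW^{p-1}/K_0$ sum over the levels to at most $C/W$. The expected sizes of the exceptional sets sum to at most $Cn/W$. \qed

\section{HARD INSTANCES}

We prove Proposition~\ref{pro:pack}. The notation in this section is independent of that of the upper bound. Let $\ell$ be the largest integer such that $m=2^\ell$ and $K=\ell+1$ satisfy
\begin{equation}\label{eq:m}
\eps\sqrt m\,K^{3p/2+4}\le c_0,
\end{equation}
where $c_0$ is a small constant. For small $\eps_0$ we have $\ell\ge1$, $K\le C\log(1/\eps)$ and $m\ge\eps^{-2}/\log^C(1/\eps)$. Put $d'=\lfloor d/4\rfloor$ and $A=\lfloor d'/K\rfloor\ge d'/(2K)$. Unused columns are filled with zeros.

\subsection{Reading a Hadamard Transform}

For $s\in[-1/4,1/4]^{\{0,1\}^\ell}$ and $\sigma\in\{0,1\}^\ell$, put
\[
\Psi_s(\sigma,t)=\sum_{y\in\{0,1\}^\ell}(\ip y\sigma+s_y-t)_+^p .
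\]

\begin{lem}\label{lem:gadget}
For all $s,s',\sigma$ there is $t\in[-1,K]$ with
\[
|\Psi_s(\sigma,t)-\Psi_{s'}(\sigma,t)|\ge cK^{-2}\Big|\sum_y(-1)^{\ip y\sigma}(s_y-s_y')\Big|.
\]
\end{lem}

\begin{proof}
Fix a smooth function $\psi$, supported in $[-1/2,1/2]$, with $\psi(r)=r$ for $|r|\le1/4$. Let $\phi(r)=\sum_{a=0}^\ell(-1)^a\psi(r-a)$. Put $e=\lfloor p\rfloor+1$ and $\alpha=e-p\in(0,1]$. Taylor's formula and the beta integral give
\[
\phi(r)=\frac1{e!}\int_{-1}^r(r-x)^e\phi^{(e+1)}(x)\,dx,\qquad (r-x)^e=C\int_x^r(r-t)^p(t-x)^{\alpha-1}dt .
\]
Exchanging the integrals, for $r\le K$ we get
\[
\phi(r)=\int_{-1}^K(r-t)_+^p\,\vartheta(t)\,dt,\qquad\vartheta(t)=C\int_{-1}^t(t-x)^{\alpha-1}\phi^{(e+1)}(x)\,dx .
\]
The derivatives of $\phi$ are bounded independently of $\ell$, so $\int_{-1}^K|\vartheta|\le CK^2$. The lemma follows because
\[
\int_{-1}^K\Psi_s(\sigma,t)\vartheta(t)\,dt=\sum_y\phi(\ip y\sigma+s_y)=\sum_y(-1)^{\ip y\sigma}s_y.\qedhere
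\]
\end{proof}

By Parseval's identity, for any vectors $\Delta_y$ there is a $\sigma$ with
\begin{equation}\label{eq:parseval}
\Big\|\sum_y(-1)^{\ip y\sigma}\Delta_y\Big\|_2^2\ge\sum_y\|\Delta_y\|_2^2 .
\end{equation}

\subsection{The Common Construction}

The \emph{main rows} form a matrix $[X^0\ Z]$ with $n$ rows, where $X^0$ is fixed and $Z\in\{-1,1\}^{n\times d'}$ is hidden. Write $\beta=(\beta^0,\gamma)$ accordingly. In each case below, we call at least half of all $Z$ \emph{good}, and we give a fixed matrix $B$ with $\|Z\gamma\|_p\le\|B\gamma\|_p$ for all good $Z$ and all $\gamma$.

Append the rows of $\pm2\mu^{-1/p}[X^0\ 0]$ and of $\pm2\mu^{-1/p}[0\ B]$. For every $Z$, they contribute
\[
\|\beta\|_*^p:=\frac{2^p}\mu\left(\|X^0\beta^0\|_p^p+\|B\gamma\|_p^p\right)
\]
to $f^+$. For good $Z$, the main rows contribute at most $\frac\mu2\|\beta\|_*^p$. Since $\mu\ge2$, this proves (ii).

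By Hoeffding's inequality, a Hamming ball of radius $nd'/4$ contains at most a fraction $e^{-nd'/8}$ of all $Z$. So we can greedily choose $\frac12e^{nd'/8}$ good matrices, any two of which differ in at least a quarter of their entries. They define $\mathcal X$. In both cases we will have $n\ge\mu d^bm/\log^C(\mu/\eps)$, which gives (i). It remains to give the construction and to verify (iii) for two members $Z\ne Z'$.

\subsection{The Case $p\le2$}

Let $N=\lceil\mu\rceil$. Since $d'\ge C\log\mu$, random choice gives $v_1,\dots,v_N\in\{-1,1\}^{d'}$ with $|\ip{v_j}{v_{j'}}|\le d'/2$ for $j\ne j'$. The $n=NAm$ main rows are
\[
\big(v_j,\ e_a\otimes(y,1),\ 1,\ z_{j,a,y}\big),\qquad j\in[N],\ a\in[A],\ y\in\{0,1\}^\ell .
\]
Call $Z$ good if its spectral norm is at most $C\sqrt n$. As $n\ge d'$, at least half of all $Z$ are good \citep[Theorem~4.4.5]{Ver18}. For them, $\|Z\gamma\|_p\le Cn^{1/p}\|\gamma\|_2\le Cn^{1/p}\|\gamma\|_p$. So we take $B$ to be $Cn^{1/p}$ times the identity.

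There are a cluster $j$ and a column $r$ in which $Z$ and $Z'$ differ in at least $Am/4$ entries. Let $n_a\le m$ of these entries have index $a$. Put $\tau=K+1$, and consider the queries
\[
\beta=\big(2\tau v_j/d',\ (\sigma_a,-t_a)_{a\in[A]},\ -2\tau,\ e_r/4\big),\qquad\sigma_a\in\{0,1\}^\ell,\ t_a\in[-1,K].
\]
A main row outside cluster $j$ has inner product at most $\tau+K+1/4-2\tau<0$ with $\beta$. Cluster $j$ contributes $\sum_a\Psi_{s^a}(\sigma_a,t_a)$ to $f^+$, where $s^a_y=z_{j,a,y}(r)/4$. All entries of $X^0\beta^0$ are $O(K)$. Therefore $f^+\le CAmK^p+CnK^p/\mu\le CAmK^p$ for both matrices.

By Lemma~\ref{lem:gadget} and \eqref{eq:parseval}, for each $a$ we can choose $(\sigma_a,t_a)$ so that the two contributions of index $a$ differ by at least $cK^{-2}\sqrt{n_a}\ge cK^{-2}n_a/\sqrt m$. Keep the differences of the sign that has the larger total. Switch off the other indices by setting $t_a=K$. The two values of $f^+$ then differ by at least $cA\sqrt m/K^2$. By \eqref{eq:m} this exceeds $C\eps AmK^p$, which proves (iii).

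\subsection{The Case $p>2$}

Put $L=C\sqrt{\log(\mu/\eps)}$ with $C$ large. We may assume that $d'\ge4L^2$. Let $N=\lceil\mu(d')^{p/2}/L^p\rceil$ and $n=Nm$.

\paragraph{The Fixed Part}
Choose $2N$ independent uniform pairs $(v_j,u_j)\in\{-1,1\}^{d'}\times\{-1,1\}^A$, and put
\[
\xi_{jj'}=|\ip{v_j}{v_{j'}}|/\sqrt{d'}+|\ip{u_j}{u_{j'}}|/\sqrt A .
\]
For $j\ne j'$, Hoeffding's inequality gives $\E(\xi_{jj'}-L)_+^p\le Ce^{-L^2/8}$. Fix an outcome in which the sum over all pairs is at most its mean, and keep the $N$ indices with the smallest row sums. By the choice of $L$, each remaining $j$ satisfies
\begin{equation}\label{eq:address}
\sum_{j'\ne j}(\xi_{jj'}-L)_+^p\le CNe^{-L^2/8}\le\eps^3(d')^{p/2}.
\end{equation}
The main rows are $(v_j,\ u_j\otimes y,\ 1,\ z_{j,y})$ for $j\in[N]$ and $y\in\{0,1\}^\ell$.

\paragraph{Good Matrices}
Call $Z$ good if
\begin{equation}\label{eq:good}
\|(|Z\gamma|-L)_+\|_p\le C\sqrt{d'}\qquad\text{whenever }\|\gamma\|_2\le1 .
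\end{equation}
Fix $\gamma$ with $\|\gamma\|_2\le2$. The left side of \eqref{eq:good} is convex in $Z$. It is $2$-Lipschitz for the Frobenius norm, because $p\ge2$. For uniform $Z$, its $p$th moment is at most $Cne^{-L^2/8}\le(d')^{p/2}$.

By the inequality of \citet{Tal95}, a convex $1$-Lipschitz function of independent signs exceeds its median by $t$ with probability at most $4e^{-t^2/16}$. So the bound in \eqref{eq:good} fails for this $\gamma$ with probability at most $5^{-d'}/2$. The unit ball lies in the convex hull of at most $5^{d'}$ vectors of norm $2$, and the left side is convex in $\gamma$. Hence at least half of all $Z$ are good.

For good $Z$ we have $\|Z\gamma\|_p^p\le CnL^p\|\gamma\|_2^p$, since $nL^p\ge(d')^{p/2}$. Let the rows of $B$ be all sign vectors, multiplied by a common factor. By Khintchine's inequality, we can choose the factor so that $\|Z\gamma\|_p^p\le\|B\gamma\|_p^p\le CnL^p\|\gamma\|_2^p$.

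\paragraph{The Queries}
Put $\eta=c_1/K^2$ for a small constant $c_1$, and $\tau=4K^{3/2}L/\sqrt{d'}\le2K^{3/2}$. For a unit vector $\bar\gamma$, $\sigma\in\{0,1\}^\ell$ and $t\in[-1,K]$, consider
\[
\beta=\big((\tau-t)v_j/d',\ u_j\otimes\sigma/A,\ -\tau,\ \eta\bar\gamma/\sqrt{d'}\big).
\]
Cluster $j$ contributes $\Psi_s(\sigma,t)\le CmK^p$ to $f^+$, where $s_y=\eta\ip{z_{j,y}}{\bar\gamma}/\sqrt{d'}\in[-1/4,1/4]$.

In a cluster $j'\ne j$, the first two blocks of $\beta$ contribute at most $3K^{3/2}\xi_{jj'}/\sqrt{d'}$ in absolute value. So the inner product of the row $(j',y)$ with $\beta$ is at most
\[
\frac{3K^{3/2}}{\sqrt{d'}}(\xi_{jj'}-L)+\frac\eta{\sqrt{d'}}\big(|\ip{z_{j',y}}{\bar\gamma}|-L\big).
\]
By \eqref{eq:address}, \eqref{eq:good} and \eqref{eq:m}, these clusters together contribute at most $CmK^{3p/2}\eps^3+C\eta^p\le C(\eps+\eta^2)$ to $f^+$. The same estimate gives $\|X^0\beta^0\|_p^p\le C(mK^p+n\tau^p+\eps)$. Moreover $\|B\gamma\|_p^p\le Cn\tau^p$ and $n\tau^p\le C\mu mK^{3p/2}$. Hence $f^+\le CmK^{3p/2}$ on all these queries, for every good $Z$.

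Finally, choose $j$ such that $Z$ and $Z'$ differ in at least $md'/4$ entries of cluster $j$. By \eqref{eq:parseval}, there are $\sigma$ and a unit vector $\bar\gamma$ with
\[
\sum_y(-1)^{\ip y\sigma}\ip{z_{j,y}-z'_{j,y}}{\bar\gamma}\ge\sqrt{md'}.
\]
Lemma~\ref{lem:gadget} then gives a $t$ for which the two values of $f^+$ differ by at least
\[
c\eta\sqrt m/K^2-C(\eps+\eta^2)\ \ge\ c\sqrt m/K^4 .
\]
Here we first take $c_1$ small, and then $c_0$. By \eqref{eq:m}, this exceeds $C\eps mK^{3p/2}$, which proves (iii). \qed

\end{document}
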